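\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On string functions of higher rank]{On string functions of higher rank\\ and Ramanujan's mock theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
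\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}


\begin{abstract}
Borozenets and Mortenson evaluated the $1/2$-level string functions of $A_1^{(1)}=C_1^{(1)}$ in terms of Ramanujan's second-order mock theta function $\mu(q)$. We extend their theorem to every rank: the $1/2$-level string functions of $C_n^{(1)}$ are explicit polynomials of degree $n$ in $\mu(q)$, and they satisfy mock theta conjecture-like identities. We also evaluate the string functions of $C_n^{(1)}$ at every positive half-integral level. We then prove that this is the whole range. For every other untwisted affine algebra of rank at least two and positive fractional level, some string function is transcendental over the ring generated by modular forms and mock theta functions.
\end{abstract}

\maketitle

\tableofcontents

\section{The introduction}

String functions record the weight multiplicities of highest weight modules over affine Kac--Moody algebras. At positive integral level they are modular forms \cite{KP}. Borozenets and Mortenson \cite{BM1} discovered that for $A_1^{(1)}$ at level $1/2$ they are built from a mock theta function of the Lost Notebook. We show that this evaluation is the first member of a family of unbounded rank, and we find all untwisted affine algebras and positive levels for which the string functions can be written with mock theta functions.

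Section \ref{ss:string} defines the string functions and recalls the Kac--Wakimoto formula. Section \ref{ss:mock} fixes our conventions for mock theta functions and Appell functions. Section \ref{ss:earlier} reviews the known evaluations and names the sources of our methods.

\subsection{String functions of admissible representations}\label{ss:string}

Let $\ee(x):=e^{2\pi\ii x}$ and $q:=\ee(\tau)$ with $\tau$ in the upper half-plane $\HH$. We write $(x)_\infty:=\prod_{s\ge0}(1-q^sx)$, $\eta:=q^{1/24}(q)_\infty$, and
\[
j(x;q):=(x)_\infty(q/x)_\infty(q)_\infty=\sum_{s\in\Z}(-1)^sq^{\binom s2}x^s,\qquad J_{a,b}:=j(q^a;q^b),\qquad J_a:=J_{a,3a}.
\]
We abbreviate $j(x;q)$ to $j(x)$.

Let $\g$ be a simple Lie algebra with Cartan subalgebra $\mathfrak h$, Weyl group $W$, root lattice $Q$, weight lattice $P$, Weyl vector $\rho$, and dual Coxeter number $h^\vee$. Long roots have $(\alpha,\alpha)=2$, and $\alpha^\vee:=2\alpha/(\alpha,\alpha)$. By the rank of the untwisted affine algebra $\g^{(1)}$ we mean the rank of $\g$. We regard $e^\nu$ as the function $\ee((\nu,z))$ of $z\in\mathfrak h$.

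Fix a rational level $N>0$ with denominator $p$. For a root $\alpha$, let $p_\alpha$ be the denominator of $2N/(\alpha,\alpha)$, and let $\Lambda$ be the lattice spanned by the vectors $p_\alpha\alpha^\vee$. Then
\begin{equation}\label{eq:lattice}
N\Lambda\subset Q,\qquad(\alpha,\Lambda)\subset p_\alpha\Z.
\end{equation}
As in \cite{BM1}, we consider the admissible weights $N\Lambda_0+\lambda$ whose finite part is integral. They are given by the $\lambda\in P$ with
\begin{equation}\label{eq:alcove}
0<(\lambda+\rho,\alpha)<(N+h^\vee)p_\alpha\quad\text{for all roots }\alpha>0.
\end{equation}
The string functions of the corresponding irreducible $\g^{(1)}$-module $L(\lambda)$ are
\[
\cC^N_{\nu,\lambda}(q):=\sum_{s\ge0}\dim L(\lambda)_{N\Lambda_0+\nu-s\delta}\,q^s,\qquad\nu\in\lambda+Q.
\]
Put $s_\lambda:=\frac{(\lambda+\rho,\lambda+\rho)}{2(N+h^\vee)}-\frac{\dim\g}{24}$. The Kac--Wakimoto formula \cite[Theorem 1]{KW} reads
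\begin{equation}\label{eq:KW}
\chi_\lambda:=q^{s_\lambda}\sum_\nu\cC^N_{\nu,\lambda}(q)e^\nu
=\frac1R\sum_{w\in W}\det(w)\sum_{\nu\in\lambda+\rho+(N+h^\vee)\Lambda}q^{\frac{(\nu,\nu)}{2(N+h^\vee)}}e^{w\nu},
\end{equation}
where $R:=q^{\dim\g/24}e^\rho(q)_\infty^{\operatorname{rank}\g}\prod_{\alpha>0}(e^{-\alpha})_\infty(qe^\alpha)_\infty$. The Fourier expansion is valid for real $z$.

\subsection{Mock theta functions and Appell functions}\label{ss:mock}

Two of Ramanujan's second-order mock theta functions will occur:
\[
\mu(q):=\sum_{s\ge0}\frac{(-1)^sq^{s^2}(q;q^2)_s}{(-q^2;q^2)_s^2},\qquad
A(q):=\sum_{s\ge0}\frac{q^{(s+1)^2}(-q;q^2)_s}{(q;q^2)_{s+1}^2}.
\]
In the notation of Hickerson and Mortenson \cite{HM}, the Appell function is
\[
m(x,z;q):=\frac1{j(z;q)}\sum_{r\in\Z}\frac{(-1)^rq^{\binom r2}z^r}{1-q^{r-1}xz}.
\]

Our negative result concerns the general notion of a mock theta function \cite{Za,Zw}. We impose no conditions at the cusps, which only makes that result stronger. Call a function $f$ on $\HH$ \emph{modular of weight} $k\in\frac12\Z$ if $f/\eta^{2k}$ is invariant under a congruence subgroup, and a \emph{modular form} if it is also meromorphic. For $k\in\{\frac12,\frac32\}$, a \emph{unary theta function of weight} $2-k$ is a finite linear combination $g(w)$ of series $\sum_aa^{3/2-k}\ee(a^2w/2)$, where $a$ runs over $\sqrt c\,(\Z+c')$ with $c>0$ and $c'$ rational. For $\sigma$ in the lower half-plane, put
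\[
I_g(\tau,\sigma):=\int_{-\sigma}^{\ii\infty}\frac{g(w)\,dw}{(-\ii(w+\tau))^k}.
\]

\begin{definition}
A \emph{mock theta function} of weight $k\in\{\frac12,\frac32\}$ with shadow $g$ is a meromorphic function $M$ such that $M(\tau)+I_g(\tau,\bar\tau)$ is modular of weight $k$. We denote by $\cR$ the ring generated by all modular forms, all mock theta functions, and all rational powers of $q$.
\end{definition}

By \cite[Chapter 1]{Zw}, the ring $\cR$ contains every finite value $m(x,z;q^d)$ in which $x$ and $z$ are roots of unity times rational powers of $q$. In particular it contains all of Ramanujan's mock theta functions \cite[Section 5]{HM}.

\subsection{Computation of string functions}\label{ss:earlier}

For $b\in\Z$ define
\begin{equation}\label{eq:mub}
\mu_b(q):=(-1)^bq^{\binom b2}\frac12\mu(q)+\sum_{s=0}^{b-1}(-1)^sq^{bs-\binom{s+1}2},
\end{equation}
where $\sum_{s=0}^{b-1}:=-\sum_{s=b}^{-1}$ for $b<0$. The main theorem of Borozenets and Mortenson \cite[Theorem 2.1]{BM1} states that for $A_1^{(1)}$, spin $0\le\ell\le3$, and $m\in2\Z+\ell$,
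\begin{equation}\label{eq:BM}
(q)_\infty^3\cC^{1/2}_{m,\ell}(q)=q^{\frac12(m-\ell)}\Big(j(q^{1+\ell};q^5)\mu_m(q)+(-1)^mq^{\binom m2}\Theta_\ell(q)\Big).
\end{equation}
Here $\Theta_\ell$ is a single theta quotient, as in the mock theta conjectures. Identities of this kind have since been found at the levels $1/3$, $2/3$, and $1/5$ by the same authors \cite{BM2}, and at level $2/5$ and for odd spin by Konenkov and Mortenson \cite{KM1,KM3}; see also \cite{KM2}. The papers \cite{BM2,KM3} also give polar-finite decompositions of the characters at all positive admissible levels.

All of this work concerns $A_1^{(1)}$. In higher rank one expects functions of higher depth, such as the generalized Appell functions of \cite{ABMP,CM} or, at negative level, the rank two false theta functions of \cite{BKMZ}. We know of no earlier evaluation of the type \eqref{eq:BM} in rank greater than one.

Our evaluations use a Laplace expansion of a Macdonald identity. This is an instance of level-rank duality, for which see \cite{JM,Ha}. Extracting Fourier coefficients with Appell functions goes back to Zwegers \cite[Chapter 3]{Zw} and to Dabholkar, Murthy, and Zagier \cite[Section 8]{DMZ}. The converse uses the Gaussian smoothing behind the generalized error functions of \cite{ABMP}, together with arguments modelled on difference Galois theory \cite{PS}.

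\section{Main results}

Sections \ref{ss:half} and \ref{ss:halfint} contain the evaluations for $C_n^{(1)}$, and Section \ref{ss:class} contains the classification.

We realize $C_n$ with the roots $\pm e_i\pm e_{i'}$ and $\pm2e_i$, where $(e_i,e_i)=\frac12$, and we include $C_1=A_1$ and $C_2=B_2$. Weights are vectors $\mm=(m_1,\dots,m_n)\in\Z^n$, and $|\mm|:=m_1+\dots+m_n$. Let $N=d/2$ with $d=2D-1$ and $D\ge1$. Condition \eqref{eq:alcove} then says that $\lambda$ is a partition with at most $n$ parts and
\[
\lambda_1+\lambda_2\le d+2.
\]
Replacing $\lambda_1$ by $\min(\lambda_1,d+2-\lambda_1)$ produces a partition $\bar\lambda$ whose parts are at most $D$. We always assume $|\mm|\equiv|\lambda|\pmod2$. The symbol $[t^s]$ extracts a coefficient of a Laurent series.

\subsection{The $1/2$-level string functions of $C_n^{(1)}$}\label{ss:half}

At level $1/2$ there are $2n+2$ highest weights, and $\bar\lambda=(1^k)$ for some $0\le k\le n$.

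\begin{theorem}\label{thm:half}
Let $\g=C_n$ with $n\ge1$, let $\lambda_1+\lambda_2\le3$, and put $k=|\bar\lambda|$. We have
\begin{multline*}
(q)_\infty^{4n-1}\cC^{1/2}_{\mm,\lambda}(q)=(-1)^{n-k}q^{\frac12(|\mm|-|\lambda|)}\\
\times[t^{n-k}]\,\frac{j(t^2;q)}{j(t;q)}\prod_{i=1}^n\left(j(t;q)^2\mu_{m_i}(q)-(-1)^{m_i}q^{\binom{m_i}2}\frac{J_1^3J_2}{2J_4^2}\,j(-t^2;q^2)\right).
\end{multline*}
\end{theorem}

The variable $t$ occurs only in theta functions. Hence the right-hand side is a polynomial in $\mu(q)$ whose coefficients are made of modular forms and powers of $q$. Its degree is exactly $n$, since $[t^{n-k}]j(t^2)j(t)^{2n-1}$ has the non-zero constant term $\pm\big(\binom{2n}{n-k}-\binom{2n}{n-k-1}\big)$. The case $n=1$ is \eqref{eq:BM}; see Remark \ref{rem:n1}.

With other second-order Appell functions in place of $\mu(q)$, the term that is free of mock theta functions becomes a single theta quotient in every rank.

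\begin{theorem}\label{thm:single}
In the setting of Theorem \ref{thm:half}, put $M=2n+2$ and $z_i=q^{1/2}\ee(i/M)$ for $1\le i\le n$. We have
\[
(q)_\infty^{4n-1}\cC^{1/2}_{\mm,\lambda}(q)=q^{\frac12(|\mm|-|\lambda|)}\sum_{S\subset\{1,\dots,n\}}\Phi_{k,S}\prod_{i\in S}m(q^{m_i},z_i;q)\prod_{i\notin S}(-1)^{m_i}q^{\binom{m_i}2},
\]
where
\[
\Phi_{k,S}:=(-1)^{n-k}[t^{n-k}]\,j(t^2)j(t)^{2|S|-1}\prod_{i\notin S}\left(-J_1^3\frac{j(tz_i)j(t/z_i)}{j(z_i)j(1/z_i)}\right).
\]
Moreover,
\begin{equation}\label{eq:single}
\Phi_{k,\emptyset}=(-1)^kq^{\binom{k+1}2}\frac{J_1^{3n+1}J_{M(n+k+2),M(M+1)}}{J_2^2J_{n+1,M}}.
\end{equation}
\end{theorem}

For $n=1$ we have $m(1,z_1;q)=-2A(-q)$, and Theorem \ref{thm:single} becomes \cite[Corollary 2.4]{BM1}.

\subsection{The string functions of $C_n^{(1)}$ of half-integral level}\label{ss:halfint}

For $t=(t_1,\dots,t_D)$, $b\in\Z$, and $z\in\C^*$ with $z^d\notin q^\Z$, define
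\[
\Pi(t):=\prod_{a=1}^D\frac{j(t_a^2)}{j(t_a)}\prod_{a<a'}j(t_{a'}/t_a)j(t_at_{a'})
\]
and
\begin{multline*}
G_b(t;z):=m(q^b,q^{-b}z^d;q^d)\prod_{a=1}^Dj(t_a)^2\\
+\frac{q^{-b}J_1^3}{d\,j(q^{-b}z^d;q^d)}\sum_{\xi:\ \xi^d=z^d}\frac{\xi^{b+D}}{j(\xi)}\prod_{a=1}^Dj(t_a\xi)j(t_a/\xi).
\end{multline*}

\begin{theorem}\label{thm:halfint}
Let $\g=C_n$, $d=2D-1\ge1$, and $\lambda_1+\lambda_2\le d+2$. Put $\kappa_a:=n-\bar\lambda'_{D+1-a}$ for $1\le a\le D$, where $\bar\lambda'$ is the conjugate partition of $\bar\lambda$. For any $z_1,\dots,z_n\in\C^*$ with $z_i^d\notin q^\Z$, we have
\[
(q)_\infty^{2n(D+1)+D(D-2)}\cC^{d/2}_{\mm,\lambda}(q)=(-1)^{|\kappa|}q^{\frac12(|\mm|-|\lambda|)}\,[t_1^{\kappa_1}\cdots t_D^{\kappa_D}]\ \Pi(t)\prod_{i=1}^nG_{m_i}(t;z_i).
\]
\end{theorem}

\begin{remark}
The choice $z_1=\dots=z_n=\ii$ is always allowed. By \eqref{eq:mu} below, it writes the weight zero string functions of level $d/2$ as polynomials in $\mu(q^d)$.
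\end{remark}

\subsection{The string functions of the other affine algebras}\label{ss:class}

One would like an evaluation by mock theta functions for every $\g$ and every positive admissible level. We show that there is none outside rank one, integral level, and the range of Theorem \ref{thm:halfint}.

\begin{theorem}\label{thm:class}
Let $\g$ be a simple Lie algebra and let $N>0$ be rational. All string functions $\cC^N_{\nu,\lambda}$ lie in $\cR$ in the following three cases:
\begin{enumerate}
\item[(i)] $N\in\Z$;
\item[(ii)] $\g=A_1$;
\item[(iii)] $\g=C_n$ and $N\in\frac12+\Z$.
\end{enumerate}
In every other case there is a weight $\lambda$ satisfying \eqref{eq:alcove} for which $\cC^N_{0,\lambda}$ is transcendental over the fraction field of $\cR$.
\end{theorem}

Case (i) is due to Kac and Peterson \cite{KP}, and case (ii) also follows from the polar-finite decompositions of \cite{BM2,KM3}. In the remaining cases we do not determine which individual string functions are transcendental.

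\subsection{Overview of the paper}

Section \ref{s:prop} collects properties of theta functions and Appell functions. Section \ref{s:eval} contains the proofs of Theorems \ref{thm:half}, \ref{thm:single}, and \ref{thm:halfint}. In Section \ref{s:indep} we find a symmetry that is forced on functions algebraic over $\cR$, and in Section \ref{s:rank2} we translate it into a condition on the poles of a Jacobi form in two variables. Theorem \ref{thm:class} is proved in Section \ref{s:class}.

\section{Properties of theta functions and Appell functions}\label{s:prop}

The product form of $j$ gives
\begin{subequations}
\begin{gather}
j(q^sx)=(-1)^sq^{-\binom s2}x^{-s}j(x),\qquad j(x)=j(q/x)=-xj(1/x),\label{eq:jell}\\
\prod_{\zeta^s=1}j(\zeta x)=\frac{J_1^s}{J_s}\,j(x^s;q^s),\qquad\frac{j(x^2)}{j(x)}=\frac{j(-x)j(qx^2;q^2)}{J_1J_2}.\label{eq:jprod}
\end{gather}
\end{subequations}
From \cite[Section 3]{HM} we take
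\begin{subequations}
\begin{gather}
m(x,z;q)=m(x,qz;q),\qquad m(qx,z;q)=1-xm(x,z;q),\label{eq:mshift}\\
m(x,z_1;q)-m(x,z_0;q)=\frac{z_0J_1^3j(z_1/z_0)j(xz_0z_1)}{j(z_0)j(z_1)j(xz_0)j(xz_1)}.\label{eq:mchange}
\end{gather}
\end{subequations}
The Lost Notebook identities in \cite[Proposition 2.6]{Mo}, taken at $x=1$, give
\[
\tfrac12\mu(q)=m(1,-1;q)+\frac{J_1^5}{4J_2^4},\qquad-2A(-q)=m(1,\ii q^{1/2};q).
\]
By \eqref{eq:mchange} we have $m(1,\pm\ii;q)-m(1,-1;q)=J_1^3/j(-1)^2=J_1^5/(4J_2^4)$. Also $\mu_{b+1}=1-q^b\mu_b$ by \eqref{eq:mub}. Comparing with \eqref{eq:mshift}, we obtain
\begin{equation}\label{eq:mu}
m(q^b,\pm\ii;q)=\mu_b(q),\qquad b\in\Z.
\end{equation}

\begin{lemma}\label{lem:ct}
Let $F$ be meromorphic on $\C^*$ with only simple poles, none of them on the unit circle. Suppose that $F(qx)=-c^{-1}x^{-d}F(x)$ for an integer $d\ge1$. Let $w\notin q^{d\Z}$ be such that $F$ is regular at the solutions of $cx^d=w$. Then the constant term of $F$ on the unit circle equals
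\[
\sum_{|q|<|x_0|<1}m\Big(\frac{q^d}{cx_0^d},w;q^d\Big)\Res_{x=x_0}\frac{F(x)}x+\frac1{d\,j(w;q^d)}\sum_{cx^d=w}F(x),
\]
where $x_0$ runs over the poles of $F$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:ct}]
Put $H(x):=F(x)\,m(q^d/(cx^d),w;q^d)$. By \eqref{eq:mshift} we have $F(x)=H(x)-H(qx)$. So the constant term of $F$ is the sum of the residues of $H(x)\,dx/x$ in an annulus $|q|\varrho<|x|<\varrho$, where $\varrho$ is generic and close to $1$. The poles of $F$ give the first sum.

The other poles satisfy $cx^d\in wq^{d\Z}$. Since $F$ is regular at these points, the residues at $x$ and at $qx$ agree. We may therefore take the residues at the $d$ solutions of $cx^d=w$. Only the term $r=0$ of the Appell function is singular there, and it contributes $F(x)/(d\,j(w;q^d))$.
\end{proof}

Next define
\[
\langle x,y\rangle:=\frac{x\,j(y/x)j(1/(xy))}{J_1^2},\qquad
\Delta(x_1,\dots,x_L):=\prod_{i=1}^L\frac{J_1x_i\,j(x_i^{-2})}{j(q^{1/2}x_i)}\prod_{i<i'}\langle x_i,x_{i'}\rangle.
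\]
By \eqref{eq:jell}, we have $\langle x,y\rangle=-\langle y,x\rangle=\langle x,1/y\rangle=qy^2\langle x,qy\rangle$. For $u=2L+1$ put
\[
a_r(x):=\sum_{s\in\Z}(-1)^sq^{rs+us^2/2}\big(x^{r+us}-x^{-r-us}\big).
\]
Replacing $s$ by $-1-s$ shows that
\begin{equation}\label{eq:aflip}
a_{u-r}=q^{r-u/2}a_r.
\end{equation}
After a shift of the variables, the Macdonald identity of type $BC_L$ \cite{Mac} is
\begin{equation}\label{eq:Mac}
\det_{1\le i,i'\le L}\big(a_{L+1-i}(x_{i'})\big)=\Delta(x_1,\dots,x_L);
\end{equation}
see \cite{RS} for the determinant form. The case $L=1$ is the quintuple product identity.

\section{The mock theta function expression for the string functions of $C_n^{(1)}$}\label{s:eval}

We first write the character as a coefficient of a product in which the variables $x_1,\dots,x_n$ are separated. Lemma \ref{lem:ct} then applies to each factor.

\begin{proof}[Proof of Theorem \ref{thm:halfint}]
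Let $L=n+D$ and $u=2L+1$, so that $N+h^\vee=u/2$. We have $p_\alpha=2$ for long roots and $p_\alpha=1$ for short roots. Hence $(N+h^\vee)\Lambda=uQ$, where $Q=\{\mathbf s\in\Z^n:|\mathbf s|\text{ even}\}$. Put $x_i=e^{e_i}$, $r_i=\lambda_i+n+1-i$, and
\[
X_\lambda(x):=\frac{\det_{1\le i,i'\le n}\big(a_{r_i}(x_{i'})\big)}{\prod_ix_i\,j(x_i^{-2})\prod_{i<i'}\langle x_i,x_{i'}\rangle}.
\]
The denominator is $q^{-\dim\g/24}R$. Expand the determinant as a sum over $\mathbf s\in\Z^n$. By \eqref{eq:KW}, the terms with $|\mathbf s|$ even contribute $q^{-s_\lambda}\chi_\lambda$. Since $u$ is odd, the other terms have the opposite parity under $x\mapsto-x$. Together with \eqref{eq:aflip}, this gives
\begin{equation}\label{eq:CX}
\cC^{d/2}_{\mm,\lambda}=[x^\mm]X_\lambda=q^{\frac12(|\bar\lambda|-|\lambda|)}[x^\mm]X_{\bar\lambda},
\end{equation}
where coefficients are taken on $|x_1|=\dots=|x_n|=1$.

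The numbers $\bar\lambda_i+n+1-i$ and $s_a:=\kappa_a+D+1-a$ together make up $\{1,\dots,L\}$, and $|\kappa|=nD-|\bar\lambda|$. Apply \eqref{eq:Mac} to the variables $(x_1,\dots,x_n,y_1,\dots,y_D)$, expand along the first $n$ columns, and take the coefficient of $y^s=y_1^{s_1}\cdots y_D^{s_D}$. For $1\le r,r'\le L$ we have $[y^{r'}]a_r(y)=\delta_{r,r'}$. So only the minor belonging to $\bar\lambda$ survives, and it carries the sign $(-1)^{nD-|\bar\lambda|}$. The right-hand side of \eqref{eq:Mac} is $(-1)^{nD}\Delta(x)\Delta(y)\prod_{i,a}\langle y_a,x_i\rangle$. Therefore
\begin{equation}\label{eq:dual}
X_{\bar\lambda}(x)=(-1)^{|\bar\lambda|}[y^s]\,\Delta(y)\prod_{i=1}^nF(x_i),\qquad F(x):=\frac{J_1\prod_{a=1}^D\langle y_a,x\rangle}{j(q^{1/2}x)}.
\end{equation}

Substitute $y_a=q^{-1/2}t_a$. Then $[y^s]=q^{|s|/2}[t^s]$, and \eqref{eq:jell} gives
\begin{gather}
\langle y_a,q^{-1/2}\xi\rangle=-q^{-1/2}J_1^{-2}\,\xi\,j(t_a\xi)j(t_a/\xi),\label{eq:sub1}\\
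\Delta(y)=q^{-D(D+1)/4}J_1^{-D(D-2)}\,\Pi(t)\prod_{a=1}^Dt_a^{D+1-a}.\label{eq:sub2}
\end{gather}
We have $F(1/x)=F(x)$ and $F(qx)=-q^{-d/2}x^{-d}F(x)$. The only pole of $F$ in $|q|<|x|<1$ is $x=q^{1/2}$, where $F(x)/x$ has the residue $J_1^{-2}\prod_a\langle y_a,q^{-1/2}\rangle$. Apply Lemma \ref{lem:ct} to $x^bF(x)$ with $c=q^{d/2-b}$ and $w=q^{-b}z^d$. The solutions of $cx^d=w$ are $x=q^{-1/2}\xi$ with $\xi^d=z^d$, so \eqref{eq:sub1} yields
\begin{equation}\label{eq:Fb}
[x^b]F=[x^{-b}]F=(-1)^Dq^{(b-D)/2}J_1^{-2(D+1)}G_b(t;z).
\end{equation}
Insert \eqref{eq:sub2} and \eqref{eq:Fb} into \eqref{eq:dual}. The total sign is $(-1)^{|\bar\lambda|+nD}=(-1)^{|\kappa|}$, and the total exponent of $q$ is
\[
\frac{|s|}2-\frac{D(D+1)}4+\frac{|\mm|-nD}2=\frac{|\mm|-|\bar\lambda|}2.
\]
The result now follows from \eqref{eq:CX}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Take $d=D=1$ in Theorem \ref{thm:halfint}, so that $\kappa=n-k$. By \eqref{eq:jell} and \eqref{eq:mshift},
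\begin{equation}\label{eq:G1}
G_b(t;z)=j(t)^2m(q^b,z;q)-(-1)^bq^{\binom b2}J_1^3\frac{j(tz)j(t/z)}{j(z)j(1/z)}.
\end{equation}
Set $z=\ii$. The Appell function is $\mu_b(q)$ by \eqref{eq:mu}. By \eqref{eq:jprod}, the last quotient is $j(-t^2;q^2)/j(-1;q^2)$, and $j(-1;q^2)=2J_4^2/J_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
The first formula follows by multiplying out the factors \eqref{eq:G1} in Theorem \ref{thm:halfint}. The numbers $z_i$ and $q/z_i$ are the products of $q^{1/2}$ with the $M$-th roots of unity other than $\pm1$. Since $j(t/z)/j(1/z)=t\,j(qt/z)/j(q/z)$, identities \eqref{eq:jprod} give
\[
\frac{j(t^2)}{j(t)}\prod_{i=1}^n\frac{j(tz_i)j(t/z_i)}{j(z_i)j(1/z_i)}
=\frac{j(-t)j(qt^2;q^2)}{J_1J_2}\cdot\frac{t^nJ_{1,2}\,j(q^{n+1}t^M;q^M)}{J_{n+1,M}\,j(qt^2;q^2)}.
\]
Now \eqref{eq:single} follows from $J_{1,2}=J_1^2/J_2$ and
\[
[t^{-k}]\,j(-t)j(q^{n+1}t^M;q^M)=\sum_{s\in\Z}(-1)^sq^{\frac{Ms^2}2+\binom{k+Ms+1}2}=q^{\binom{k+1}2}J_{M(n+k+2),M(M+1)}.\qedhere
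\]
\end{proof}

\begin{remark}\label{rem:n1}
Let $n=1$ and $\lambda=(\ell)$, so that $k=\min(\ell,3-\ell)$. Multiplying two theta series gives $(-1)^{1-k}[t^{1-k}]j(t^2)j(t)=j(q^{1+\ell};q^5)$. In the same way, the product identity
\[
\frac{j(t^2)}{j(t)}\,j(-t^2;q^2)=\frac{J_4}{J_2^2}\,j(-t;q)j(-t^2;-q)
\]
turns Theorem \ref{thm:half} into \eqref{eq:BM} with $\Theta_\ell=(-1)^k\frac{J_1^3}{2J_2J_4}j(-q^{2k+1};-q^5)$. This is the form in which \cite[Theorem 2.1]{BM1} is quoted in \cite{KM2}.
\end{remark}

\section{Technical results for mock theta functions}\label{s:indep}

Let $\cO$ be the field of meromorphic functions on $\HH$ that continue meromorphically across all but finitely many real points. It is stable under $\mathrm{SL}_2(\Z)$. It contains the rational powers of $q$ and the factors $\varepsilon_\gamma(\tau):=\eta(\gamma\tau)/\eta(\tau)$.

Let $M$ be a mock theta function of weight $k$ with shadow $g$, and let $x$ be rational. Integrating along the vertical line defines $I_g(\tau,x)$, which is holomorphic for $\tau\notin x-\ii\R_{\ge0}$ and so lies in $\cO$. For $\tau\in\HH$ and $t>0$ we have $|\tau-x+\ii t|\ge\max(t,|\tau-x|)$. If $k=\frac12$ then $g$ is a cusp form, and if $k=\frac32$ then $g(-x+\ii t)=O(1+t^{-1/2})$. In both cases
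\begin{equation}\label{eq:small}
|\tau-x|^kI_g(\tau,x)\to0\quad\text{as }\tau\to x\text{ in }\HH.
\end{equation}
Put $I_g(\tau,\infty):=0$. For $\gamma$ in a suitable congruence subgroup, we have
\begin{equation}\label{eq:twovar}
M(\gamma\tau)+I_g(\gamma\tau,\gamma\sigma)=\varepsilon_\gamma^{2k}\big(M(\tau)+I_g(\tau,\sigma)\big).
\end{equation}
Indeed, this holds for $\sigma=\bar\tau$ by definition, for all $\sigma$ by the identity theorem, and at the cusps by passing to the limit.

\begin{lemma}\label{lem:O}
\textup{(a)} A non-zero modular form in $\cO$ is constant and has weight $0$.

\textup{(b)} If $g\ne0$, then there is no $f\in\cO$ for which $M+f$ is modular of weight $k$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:O}]
Let $f\in\cO$ be holomorphic at a rational point $x$, and let $\gamma$ be a parabolic element of the relevant congruence subgroup that fixes $x$. As $s\to\infty$ we have $\gamma^s\tau\to x$, and $|\varepsilon_{\gamma^s}(\tau)|^2=|\tau-x|/|\gamma^s\tau-x|$.

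For (a), choose $x$ with $f(x)\ne0$. If $f$ has weight $k'$, then $\varepsilon_{\gamma^s}^{2k'}f(\tau)\to f(x)$. This forces $k'=0$ and $f=f(x)$.

For (b), equation \eqref{eq:twovar} with $\sigma=x$ shows that $f-I_g(\cdot,x)$ transforms with weight $k$ under $\gamma$. Letting $s\to\infty$ and using \eqref{eq:small}, we get $f=I_g(\cdot,x)$. The same holds at a second rational point $x'$. Hence $\int g(w)(w+\tau)^{-k}dw=0$ along the semicircle from $-x$ to $-x'$. Expanding at $\tau=\infty$, we see that all moments of $g$ on this arc vanish. So the Cauchy transform of $g$ vanishes off the arc. Its jump across the arc is $g$, which is a contradiction.
\end{proof}

Let $M_1,\dots,M_J$ be mock theta functions of weights $k_1,\dots,k_J$ for a congruence subgroup $\Gamma$. Assume that their shadows $g_1,\dots,g_J$ are linearly independent in each weight. Let $K$ be the field of $\Gamma$-invariant meromorphic functions on $\HH$, and put $Z_r:=M_r/\eta^{2k_r}$. By \eqref{eq:twovar},
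\begin{equation}\label{eq:Z}
Z_r\circ\gamma-Z_r=\eta^{-2k_r}I_{g_r}(\cdot,\gamma^{-1}\infty),\qquad\gamma\in\Gamma.
\end{equation}

\begin{proposition}\label{prop:sym}
Let $f$ be meromorphic on $\HH$ and let $A_{rs}\in K$. Suppose that
\[
f\circ\gamma-f-\sum_{r,s}A_{rs}(Z_r\circ\gamma-Z_r)Z_s\in\cO[K,\eta^{\pm1}]\quad\text{for all }\gamma\in\Gamma.
\]
If $f$ is algebraic over the field $\cO(K,\eta,M_1,\dots,M_J)$, then $A_{rs}=A_{sr}$ for all $r,s$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:sym}]
Consider the ring $\cS:=(\cO\otimes_\C K)[Y^{\pm1},X_1,\dots,X_J]$. Let $\gamma\in\Gamma$ act on $\cO$ by composition, trivially on $K$, and on the indeterminates by
\[
Y^\gamma=\varepsilon_\gamma Y,\qquad X_r^\gamma=\varepsilon_\gamma^{2k_r}\big(X_r+I_{g_r}(\cdot,\gamma^{-1}\infty)\big).
\]
The evaluation map $Y\mapsto\eta$, $X_r\mapsto M_r$ is equivariant.

\emph{The invariants of $\cS$ are the elements of $K$.} Decompose an invariant with respect to a $\C$-basis of $K$ and the powers of $Y$. The coefficient $B\in\cO[X_1,\dots,X_J]$ that belongs to $Y^{-a}$ satisfies $B^\gamma=\varepsilon_\gamma^aB$. The partial derivatives of $B$ satisfy equations of the same kind. So if $B$ has positive degree, we find a solution $\sum_rf_rX_r+f_0$ of degree one, with some exponent $a'$. By Lemma \ref{lem:O}(a), each non-zero $f_r$ with $r\ge1$ is constant and has $2k_r=a'$. Then $\sum_rf_rM_r+f_0$ is modular of weight $a'/2$, against Lemma \ref{lem:O}(b). Thus $B\in\cO$. If $B\ne0$, Lemma \ref{lem:O}(a) gives $a=0$ and $B\in\C$.

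\emph{Every non-zero $\Gamma$-stable ideal equals $\cS$.} Use the $\cO$-basis of $\cS$ formed by the basis elements of $K$ times the monomials. In the ideal, choose $B\ne0$ of least degree in the $X_r$, and among those with the fewest terms of top degree. After multiplying $B$ by a unit of $\cO[Y^{\pm1}]$, one of these terms is a basis element of $K$ times a monomial in the $X_r/Y^{2k_r}$. This term cancels in $B^\gamma-B$, and no new terms of top degree appear. By minimality $B^\gamma=B$. Hence $B\in K$ is a unit.

It follows that the evaluation map is injective, and we identify $\cS$ with its image. Put $b_\gamma:=f\circ\gamma-f\in\cS$. Write the minimal polynomial of $f$ over the fraction field of $\cS$ as $T^e-e\tilde fT^{e-1}+\cdots$. Applying $\gamma$ to it gives $\tilde f\circ\gamma=\tilde f+b_\gamma$. The non-zero ideal $\{B\in\cS:B\tilde f\in\cS\}$ is therefore $\Gamma$-stable, and so $\tilde f\in\cS$.

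The derivations $\partial_s:=Y^{2k_s}\partial/\partial X_s$ commute with $\Gamma$, vanish on $\cO[K,\eta^{\pm1}]$, and satisfy $\partial_sZ_r=\delta_{r,s}$. Applying $\partial_s$ to $\tilde f\circ\gamma=\tilde f+b_\gamma$ and using \eqref{eq:Z}, we see that $\partial_s\tilde f-\sum_rA_{rs}Z_r$ is invariant. Thus it lies in $K$. We conclude that $A_{rs}=\partial_r\partial_s\tilde f$, which is symmetric.
\end{proof}

\section{The modular transformations of constant terms in rank two}\label{s:rank2}

Let $V$ be a real vector space with a rational structure and a positive definite rational inner product $x\cdot y$. For $l\in V$ put
\[
(\phi|l)(z):=q^{l\cdot l/2}\ee(l\cdot z)\phi(z+l\tau).
\]
A \emph{Jacobi form} of weight $k$ is a meromorphic function $\phi(z;\tau)$ on $V_\C\times\HH$ such that $\phi|l=\phi$ and $\phi(z+l)=\phi(z)$ for all $l$ in some rational lattice, and
\[
\phi\Big(\frac z{c\tau+c'};\gamma\tau\Big)=\varepsilon_\gamma^{2k}\,\ee\Big(\frac{c\,z\cdot z}{2(c\tau+c')}\Big)\phi(z;\tau)
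\]
for all $\gamma$ in some congruence subgroup, where $(c,c')$ is the bottom row of $\gamma$. For rational $l$ and $l'$, the translate $(\phi|l)(z+l')$ is again a Jacobi form.

In the rest of this section $V$ is a plane. We fix two or three pairwise non-proportional rational linear forms $\alpha$ on $V$, and integers $p_\alpha\ge2$. We assume that $\phi$ has at most simple poles along the divisors $\alpha(z)\in\Z+(1+p_\alpha\Z)\tau$, and no others. The lines $\alpha(x)\in1+p_\alpha\Z$ in $V$ are called \emph{walls}. For $x$ off the walls, let $c(x)$ be the mean of $\phi(x\tau+y)$ over $y\in V$. This is a locally constant function of $x$. The origin lies on no wall, and $c(0)$ is the constant term of $\phi$.

For each $\alpha$ choose an orthonormal basis $v,v'$ of $V$ with $\alpha(v')=0$. A wall of $\alpha$ has the form $H=av+\R v'$. For a periodic family of poles indexed by real numbers $y$, let $\sum^*_y$ denote the sum over one period, multiplied by $-2\pi\ii$ and divided by the length of the period. Define $\phi_H$, and then $D_{H,b}$ and $E_{H,b}$ for $b\in\R$, by
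\begin{gather}
\phi_H(\zeta'):=q^{a^2/2}\sum\nolimits^*_y\Res_{\zeta=0}\phi\big((\zeta+a\tau+y)v+\zeta'v'\big),\notag\\
\sum\nolimits^*_yq^{b^2/2}\ee(b\zeta)\phi_H(\zeta+b\tau+y)=E_{H,b}\zeta^{-2}+D_{H,b}\zeta^{-1}+O(1).\label{eq:DE}
\end{gather}
The number $D_{H,b}$ vanishes unless the point $av+bv'$ lies on at least two walls, and $E_{H,b}$ vanishes unless it lies on three. Let $c_H(b)$ be the mean of $\phi_H(b\tau+y)$ over $y\in\R$. By the residue theorem,
\begin{equation}\label{eq:jump}
\begin{split}
&c\text{ jumps by }q^{-a^2/2}c_H(b)\text{ on crossing }H\text{ at }av+bv'\text{ in the direction }v,\\
&c_H\text{ jumps by }q^{-b^2/2}(D_{H,b}-2\pi\ii bE_{H,b})\text{ at }b.
\end{split}
\end{equation}
Finally, put
\[
\Sigma_\phi(w,w'):=\sum_{H,b}ab\,D_{H,b}\,\ee\Big(\frac{a^2w+b^2w'}2\Big),\qquad
\Sigma'_\phi(w,w'):=\sum_{H,b}a\,E_{H,b}\,\ee\Big(\frac{a^2w+b^2w'}2\Big).
\]
These definitions are linear in $\phi$. They make sense at a fixed $\tau$, without the modular transformation law.

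\begin{proposition}\label{prop:rank2}
Let $\phi$ be a Jacobi form with poles as above. If $c(0)$ is algebraic over the fraction field of $\cR$, then $\Sigma_\phi(w,w')=\Sigma_\phi(w',w)$ and $\Sigma'_\phi=0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:rank2}]
Let $\phi$ have weight $k+1$. Then $\phi_H$ is a Jacobi form of weight $k$ in one variable. The functions $D_{H,b}$ and $E_{H,b}$ are the two leading Laurent coefficients of a Jacobi form, so they are modular forms of weights $k-1$ and $k-2$. The elliptic law of $\phi$ shows that $\phi_H$ is periodic in $a$, and that $D_{H,b}$ and $E_{H,b}$ are periodic in $a$ and in $b$.

\emph{The completion.} For $\sigma$ in the lower half-plane, put $\omega:=-\ii(\tau-\sigma)$ and
\[
\hat c(\tau,\sigma):=\omega\int_Vc(x)e^{-\pi\omega x\cdot x}dx,\qquad
\hat c_H(\tau,\sigma):=\omega^{1/2}\int_\R c_H(b)e^{-\pi\omega b^2}db.
\]
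The elliptic law gives $c(x)=O(e^{\pi\operatorname{Im}(\tau)(|x|+C)^2})$ for some $C$, and likewise for $c_H$. Since $\operatorname{Re}\omega>\operatorname{Im}\tau$, both integrals are holomorphic in $(\tau,\sigma)$. As $\sigma\to-\ii\infty$ we have $\hat c\to c(0)$.

Let $\mathcal L$ be a period lattice of $\phi$ on which the inner product is integral, and let $\theta:=\sum_{l\in\mathcal L}1|l$. Write $z=x\tau+y$. By unfolding, $\hat c(\tau,\bar\tau)$ is a constant multiple of the Petersson product
\[
\operatorname{Im}(\tau)\int_{(V/\mathcal L)^2}\phi(z)\overline{\theta(z)}\,e^{-2\pi\operatorname{Im}(\tau)x\cdot x}\,dx\,dy.
\]
This converges absolutely, because $|z_1z_2(z_1+z_2)|^{-1}$ is locally integrable on $\C^2$. The transformation laws of $\phi$ and $\theta$ show that it is modular of weight $k$. As in \eqref{eq:twovar}, we get $\hat c(\gamma\tau,\gamma\sigma)=\varepsilon_\gamma^{2k}\hat c(\tau,\sigma)$ on a congruence subgroup. Hence
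\begin{equation}\label{eq:cgamma}
c(0)\circ\gamma=\varepsilon_\gamma^{2k}\lim_{\sigma\to\gamma^{-1}\infty}\hat c(\cdot,\sigma),
\end{equation}
where the limit is taken vertically.

\emph{The derivatives.} In dimension $e$, the Gaussian $G=\omega^{e/2}e^{-\pi\omega x\cdot x}$ satisfies $\partial_\sigma G=\frac\ii{2\omega}\operatorname{div}(xG)$. The divergence theorem and \eqref{eq:jump} give
\begin{align}
\partial_\sigma\hat c&=-\frac\ii2\,\omega^{-1/2}\sum_Ha\,\ee(-a^2\sigma/2)\,\hat c_H,\label{eq:d1}\\
\partial_\sigma\hat c_H&=-\frac\ii2\,\omega^{-1/2}\sum_bb\,\ee(-b^2\sigma/2)(D_{H,b}-2\pi\ii bE_{H,b}).\label{eq:d2}
\end{align}
Put $g_H(w):=-\frac\ii2\sum_bbD_{H,b}\ee(b^2w/2)$ and $\theta_H(w):=\sum_bE_{H,b}\ee(b^2w/2)$. These are unary theta functions of weights $\frac32$ and $\frac12$, with coefficients that are modular forms in $\tau$. Integrating \eqref{eq:d2}, we find a holomorphic function $h_H(\tau)$ with
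\begin{equation}\label{eq:cH}
\hat c_H+\ii\omega^{-1/2}\theta_H(-\sigma)=h_H(\tau)+I_{g_H}(\tau,\sigma)+\tfrac12I_{\theta_H}(\tau,\sigma).
\end{equation}

At $\sigma=\bar\tau$ the function \eqref{eq:cH} is modular of weight $k-\frac12$; compare \cite[Section 8]{DMZ}. To see this, form the Petersson product of $\phi_H$ as above, now with the factor $\operatorname{Im}(\tau)^{1/2}$, as a principal value with small discs around the poles removed. It is modular, since $\zeta\mapsto\zeta/(c\tau+c')$ maps discs to discs. The definition of $\hat c_H$ removes thin horizontal strips instead. Over the unit disc, the integral of $\zeta^{-2}$ is $0$ under the first rule and $-\pi$ under the second. Summing this difference over the poles shows that the principal value is the left-hand side of \eqref{eq:cH}.

\emph{The symmetry.} Every unary theta function is the shadow of a mock theta function, because $\bar\partial$ is surjective on an open Riemann surface. So we can choose $\Gamma$ and $M_1,\dots,M_J$ as in Section \ref{s:indep} with two properties. First, $c(0)$ is algebraic over $\cO(K,\eta,M_1,\dots,M_J)$. Second, the finitely many modular functions above transform under $\Gamma$, and the unary theta functions occurring in \eqref{eq:d1} and \eqref{eq:cH} lie in the span of the $g_r$.

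Define modular forms $B_{rs}$ of weight $k-k_r-k_s$ by $B_{rs}=0$ for $k_r=\frac32$, and
\[
\sum_{k_r=k_s=\frac12}B_{rs}g_r(w)g_s(w')=-\frac14\Sigma_\phi,\qquad
\sum_{k_r=\frac12,\ k_s=\frac32}B_{rs}g_r(w)g_s(w')=-\frac\ii4\Sigma'_\phi.
\]
Write $-\frac\ii2\sum_Ha\,\ee(a^2w/2)h_H=\sum_{k_r=1/2}g_r(w)h_r$. By the modularity of \eqref{eq:cH}, each difference $h_r-\sum_sB_{rs}M_s$ is a modular form.

Now insert \eqref{eq:cH} into \eqref{eq:d1}, and integrate along the vertical line from $-\ii\infty$ to a rational point $x=\gamma^{-1}\infty$. The functions $h_H$ contribute $\sum_rI_{g_r}(\tau,x)h_r$. Every other term is a modular form times the integral of
\[
\omega^{-1/2}g_r(-\sigma)I_{g_s}(\tau,\sigma)\qquad\text{or}\qquad\omega^{-1}g_r(-\sigma)g_s(-\sigma),
\]
where $g_r$ is a cusp form. These integrals converge and are holomorphic for $\tau\notin x-\ii\R_{\ge0}$, so they lie in $\cO$. By \eqref{eq:cgamma} and \eqref{eq:Z}, the function $f=c(0)/\eta^{2k}$ satisfies the hypothesis of Proposition \ref{prop:sym} with $A_{rs}=B_{rs}/\eta^{2(k-k_r-k_s)}$. Therefore $B_{rs}=B_{sr}$, which is the assertion.
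\end{proof}

\section{The classification of the algebras and levels}\label{s:class}

\begin{proof}[Proof of Theorem \ref{thm:class}]
Case (i) is in \cite{KP}. In case (ii), put $d=Np$ and $x=e^\alpha$. By \eqref{eq:KW}, the function $F=x^{-m/2}\chi_\lambda$ satisfies $F(q^{2p}x)=q^{-p(d+m)}x^{-d}F(x)$. Its poles are simple and lie at points $q^s$ with $p\nmid s$. Lemma \ref{lem:ct}, with base $q^{2p}$ and $w=\ii$, shows that its constant term lies in $\cR$.

In case (iii) we use Theorem \ref{thm:halfint} with all $z_i=\ii$. Up to a monomial, each product of theta functions occurring there is a holomorphic Jacobi form in $t$. Its coefficients are therefore modular forms times powers of $q$.

Suppose now that none of (i)--(iii) holds, and that every $\cC^N_{0,\lambda}$ is algebraic over the fraction field of $\cR$. We choose a set $\mathcal A$ of roots as follows.
\begin{enumerate}
\item[(I)] If $\g$ is not of type $C_n$, then $p\ge2$. We take $\mathcal A=\{\alpha,\beta\}$, where $\alpha$ and $\beta$ are long roots with $(\alpha,\beta)=-1$.
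\item[(II)] If $\g=C_n$, then $n\ge2$ and $p\ge3$. We take $\mathcal A=\{2e_1,2e_2,e_1+e_2\}$.
\end{enumerate}
In both cases $p_\alpha\ge2$ for all $\alpha\in\mathcal A$. We use the inner product $x\cdot y:=N(x,y)$. Let $V$ be the plane spanned by $\mathcal A$, and let $\Lambda':=\{l\in\Lambda:Nl\in\Z\mathcal A\}$, which is a lattice in $V$.

For fixed $\tau$, let $\mathcal F_\tau$ be the space of functions
\[
\phi=\frac\Theta{\prod_{\alpha\in\mathcal A}j(q^{-1}e^\alpha;q^{p_\alpha})}
\]
such that $\Theta$ is an entire Fourier series in the $e^\nu$ with $\nu\in\Z\mathcal A$, and $\phi|l=\phi$ for all $l\in\Lambda'$. The last condition is an elliptic law of positive definite index for $\Theta$, whose solutions are spanned by theta series with rational characteristics. So there are finitely many Jacobi forms which span $\mathcal F_\tau$ for every $\tau$. Let $\phi$ be one of them.

\emph{The constant term of $\phi$ is algebraic over $\cR$.} Regard $\phi$ as a function on $\mathfrak h$, and put
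\[
\Psi:=\sum_{w\in W}\ \sum_{l\in\Lambda/\Lambda'}(\phi|l)\circ w.
\]
The lattice $\Lambda'\oplus(\Lambda\cap V^\perp)$ has finite index in $\Lambda$. Thus the inner sum is a finite sum of translates of $\phi$ times theta series on $V^\perp$, and $\Psi$ is a Jacobi form.

The product $R\Psi$ is holomorphic and $W$-antisymmetric. By \eqref{eq:lattice} its Fourier series is supported on $P$, and it obeys the same elliptic law under $\Lambda$ as the numerators in \eqref{eq:KW}. These numerators form a basis of all such functions, since \eqref{eq:alcove} describes the open fundamental alcove of $W\ltimes(N+h^\vee)\Lambda$. Hence $\Psi=\sum_\lambda u_\lambda(\tau)\chi_\lambda$ with unique coefficients $u_\lambda$. The $\chi_\lambda$ are Jacobi forms, so the $u_\lambda$ are modular forms.

The Fourier series of $\phi|l$ is supported on $Nl+\Z\mathcal A$, so it has no constant term unless $l\in\Lambda'$. Comparing constant terms for real $z$ gives
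\[
|W|\,c(0)=\sum_{\lambda\in Q}u_\lambda q^{s_\lambda}\cC^N_{0,\lambda},
\]
which proves the claim.

By Proposition \ref{prop:rank2} and linearity, $\Sigma_\phi$ is symmetric and $\Sigma'_\phi=0$ for \emph{every} $\phi\in\mathcal F_\tau$. We contradict this with the series
\[
\phi:=\sum_{l\in\Lambda'}\psi|l,\qquad\psi:=\prod_{\alpha\in\mathcal A}\frac1{1-q^{-1}e^\alpha},
\]
which lies in $\mathcal F_\tau$ by \eqref{eq:lattice}. Let $x_0\in V$ be the point with $(\alpha,x_0)=1$ for all $\alpha\in\mathcal A$. The poles of $\psi|l$ lie over the walls through $x_0-l$.

\emph{Case} (I). On the walls of $\alpha$ take $v=\alpha/\sqrt{2N}$ and $v'=(\alpha+2\beta)/\sqrt{6N}$, and interchange $\alpha$ and $\beta$ for the walls of $\beta$. Let $x$ be a crossing point of two walls. By \eqref{eq:jump}, for either wall $D_{H,b}$ is $q^{x\cdot x/2}$ times the alternating sum of the four values of $c$ around $x$. The alternating sum of the four Fourier expansions of $\psi$ is $\sum_{\nu\in\Z\mathcal A}q^{-(\nu,x_0)}e^\nu$. So $\psi|l$ contributes only at $x=x_0-l$, where it gives $q^{x\cdot x/2}q^{l\cdot l/2+l\cdot x}=q^{x_0\cdot x_0/2}$. Thus $D_{H,b}=q^{x_0\cdot x_0/2}$ for $x\in x_0+\Lambda'$, and $D_{H,b}=0$ otherwise.

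Write $r=(\alpha,x)$ and $s=(\beta,x)$, so that $r\equiv s\equiv1\pmod p$. On the wall of $\alpha$ we have
\[
a=r\sqrt{N/2},\qquad b=(r+2s)\sqrt{N/6}.
\]
Consider the terms of $\Sigma_\phi$ with $(a^2,b^2)=(N/2,3N/2)$. They have $(r,s)=\pm(1,1)$ with $ab>0$, or $(r,s)=\pm(1,-2)$ with $ab<0$. The pair $(1,1)$ is $x_0$, so it occurs. The pair $(-1,2)$ violates the congruence. The pair $(1,-2)$ has $N(x-x_0)=-N(\alpha+2\beta)$, which is not in $\Z\mathcal A$ because $N\notin\Z$. The same holds on the walls of $\beta$, so these terms have a non-zero sum. On the other hand, no term has $a^2=3N/2$, since $3$ is not a square. Hence $\Sigma_\phi$ is not symmetric.

\emph{Case} (II). Here $x_0=e_1+e_2$. Consider the terms of $\Sigma'_\phi$ with $(a^2,b)=(N,0)$. The walls of the two long roots have $a^2=Nr^2/2$ with $r\in\Z$, so they do not contribute. On the walls of $e_1+e_2$, the points in question are $\pm x_0$. Since $p\ge3$, the point $-x_0$ lies on no wall of a long root, so it does not contribute either.

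There remains the wall $H$ of $e_1+e_2$ through $x_0$. Only the term $l=0$ produces double poles of $\phi_H$ at $b=0$. On the divisor $e^{e_1+e_2}=q$, the residue of $\psi$ is a non-zero constant times
\[
\frac1{(1-\xi)(1-\xi^{-1})},\qquad\xi=q^{-1}e^{2e_1}.
\]
All double poles of this function have the same non-zero leading coefficient. Hence $E_{H,0}\ne0$, and so $\Sigma'_\phi\ne0$.

Both cases lead to a contradiction, and the theorem follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMP} S. Alexandrov, S. Banerjee, J. Manschot, B. Pioline, \emph{Indefinite theta series and generalized error functions}, Selecta Math. (N.S.) \textbf{24} (2018).

\bibitem{BM1} N. E. Borozenets, E. T. Mortenson, \emph{On string functions of the generalized parafermionic theories, mock theta functions, and false theta functions}, arXiv:2409.14834.

\bibitem{BM2} N. E. Borozenets, E. T. Mortenson, \emph{On string functions of the generalized parafermionic theories, mock theta functions, and false theta functions, II}, arXiv:2502.03074.

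\bibitem{BKMZ} K. Bringmann, J. Kaszian, A. Milas, S. Zwegers, \emph{Rank two false theta functions and Jacobi forms of negative definite matrix index}, Adv. in Appl. Math. \textbf{112} (2020).

\bibitem{CM} A. Chattopadhyaya, J. Manschot, \emph{Iterated integrals for generalized Appell functions}, arXiv:2609.26438.

\bibitem{DMZ} A. Dabholkar, S. Murthy, D. Zagier, \emph{Quantum black holes, wall crossing, and mock modular forms}, arXiv:1208.4074.

\bibitem{Ha} K. Hasegawa, \emph{Spin module versions of Weyl's reciprocity theorem for classical Kac--Moody Lie algebras}, Publ. Res. Inst. Math. Sci. \textbf{25} (1989).

\bibitem{HM} D. R. Hickerson, E. T. Mortenson, \emph{Hecke-type double sums, Appell--Lerch sums, and mock theta functions, I}, Proc. London Math. Soc. (3) \textbf{109} (2014).

\bibitem{JM} M. Jimbo, T. Miwa, \emph{On a duality of branching rules for affine Lie algebras}, Adv. Stud. Pure Math. \textbf{6} (1985).

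\bibitem{KP} V. G. Kac, D. H. Peterson, \emph{Infinite-dimensional Lie algebras, theta functions and modular forms}, Adv. Math. \textbf{53} (1984).

\bibitem{KW} V. G. Kac, M. Wakimoto, \emph{Modular invariant representations of infinite-dimensional Lie algebras and superalgebras}, Proc. Natl. Acad. Sci. USA \textbf{85} (1988).

\bibitem{KM1} S. Konenkov, E. T. Mortenson, \emph{Two $2/5$-level mock theta conjecture-like identities}, arXiv:2506.01886.

\bibitem{KM2} S. Konenkov, E. T. Mortenson, \emph{New polar-finite forms of generalized Euler identities for $A_1^{(1)}$-string functions and mock theta conjecture-like identities}, arXiv:2602.02242.

\bibitem{KM3} S. Konenkov, E. T. Mortenson, \emph{On odd-spin $A_1^{(1)}$-string functions, cross-spin identities, and mock theta conjecture-like identities}, arXiv:2603.08437.

\bibitem{Mac} I. G. Macdonald, \emph{Affine root systems and Dedekind's $\eta$-function}, Invent. Math. \textbf{15} (1972).

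\bibitem{Mo} E. T. Mortenson, \emph{On the dual nature of partial theta functions and Appell--Lerch sums}, Adv. Math. \textbf{264} (2014), arXiv:1208.6316.

\bibitem{PS} M. van der Put, M. F. Singer, \emph{Galois theory of difference equations}, Lecture Notes in Math. 1666, Springer, 1997.

\bibitem{RS} H. Rosengren, M. Schlosser, \emph{Elliptic determinant evaluations and the Macdonald identities for affine root systems}, Compos. Math. \textbf{142} (2006).

\bibitem{Za} D. Zagier, \emph{Ramanujan's mock theta functions and their applications (after Zwegers and Ono--Bringmann)}, Ast\'erisque \textbf{326} (2009).

\bibitem{Zw} S. P. Zwegers, \emph{Mock theta functions}, Ph.D. thesis, Universiteit Utrecht, 2002.

\end{thebibliography}

\end{document}
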